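\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\calY}{{\mathcal Y}}
\newcommand{\Fdot}{F_{\bullet}}
\newcommand{\Hdot}{H_{\bullet}}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\Fl}{{\mathbb F}\ell}
\DeclareMathOperator{\IF}{IF}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\adj}{adj}

\title[Upper bounds in real Schubert calculus]{Schubert problems with a vanishing\\
 proportion of real solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symplectic flag manifold, real enumerative geometry, pencil of quadrics}
\subjclass[2020]{14N15, 14P99}

\begin{document}

\begin{abstract}
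 We construct Schubert problems on symplectic flag manifolds with an arbitrarily large
 number $d$ of solutions, fewer than $d^{0.96}$ of which are real in any transverse real
 instance.
 They are assembled from problems on two-step flag manifolds with $p\cdot 4^p$ solutions.
 For these, the maximum number of real solutions is exactly $(\frac{p}{2}+1)4^p$,
 and the number of real solutions obeys a congruence modulo $2^p$.
\end{abstract}

\maketitle

\section*{Introduction}

Fulton~\cite[p.~55]{Fu} asked how many solutions to a problem of enumerative geometry
can be real, and with Pragacz~\cite[\S9.8]{FP} he raised this question for flag manifolds.
Sottile~\cite[\S5, Question~1]{So00a} asked whether every Schubert problem has an instance
with only real solutions.
Vakil~\cite{Va} proved this for Grassmannians, where Mukhin, Tarasov, and
Varchenko~\cite{MTV} later showed that real osculating flags suffice.
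It also holds for maximal orthogonal Grassmannians~\cite{Pu} and for conditions of
codimension one on the classical flag manifolds~\cite{So00b}.
Sottile~\cite[\S4]{So03} suggested that the Lagrangian Schubert calculus might behave
differently.

Elsewhere in enumerative geometry one often finds a weaker form of abundance, in which the
logarithms of the real and complex counts are asymptotically equal~\cite{FK,IKS}.
Upper bounds valid for all real instances are rare.
The classical example is Klein's theorem~\cite{Klein} that at most a third of the flexes of
a general real plane curve are real.

Hein, Sottile, and Zelenko~\cite{HSZ} found that flags isotropic for a symplectic form impose
a congruence modulo four, and hence lower bounds, on the real solutions to many Schubert
problems on a Grassmannian.
We show that on symplectic flag manifolds there are strong upper bounds.
The largest attainable proportion of real solutions can be arbitrarily small, and even
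logarithmic equivalence fails.
We also answer Fulton's question exactly for an infinite family in which that
proportion tends to one half.

A solution to a problem in this family is a critical point $c$ of a rational function $g$,
together with a maximal linear space on the base locus of a pencil of quadrics attached
to $c$.
This linear space can be real only if $g'$ alternates in sign along the other real points of
the fiber through $c$.
As a value passes through infinity, the sequence of signs along its fiber is shifted
cyclically, and about half of the critical points are needed to undo the shift.

Section~\ref{S:one} describes the Schubert problems and states the results, which are proved
in Section~\ref{S:two}.

\section{Schubert Problems with Few Real Solutions}\label{S:one}

Let $V$ be the complexification of a real symplectic vector space of dimension $2m$.
A subspace $H\subset V$ is \emph{isotropic} if it lies in its annihilator $H^\perp$.
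A complete flag $\Fdot$ is \emph{isotropic} if $F_i^\perp=F_{2m-i}$ for all $i$, and
$\Fl(V)$ is the manifold of such flags.
Given integers $a_\bullet\colon 0<a_1<\dotsb<a_l\leq m$, write $\IF(a_\bullet;V)$ for the
manifold of chains of isotropic subspaces with these dimensions.

The stabilizer in $\Sp(V)$ of an isotropic flag $\Fdot$ has finitely many orbits on
$\IF(a_\bullet;V)$.
Their closures, the \emph{Schubert varieties}, are exactly the irreducible closed subsets
stable under this group.
A \emph{Schubert condition} $X$ assigns to each $\Fdot$, equivariantly, a Schubert
variety $X\Fdot$ with dense orbit $X^\circ\Fdot$.
Given a list $\bX=(X_1,\dotsc,X_s)$ of conditions, consider
\begin{equation}\label{Eq:int}
   X_1\Fdot^1\,\cap\, X_2\Fdot^2\,\cap\,\dotsb\,\cap\, X_s\Fdot^s\,.
\end{equation}
For general flags, Kleiman's theorem~\cite{Kl} implies that the orbits $X_i^\circ\Fdot^i$ meet
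transversally in a dense subset of~\eqref{Eq:int}.
We call $\bX$ a \emph{Schubert problem} if~\eqref{Eq:int} is finite and nonempty for general
flags, and write $d(\bX)$ for its cardinality.

The flags form an \emph{instance} of $\bX$, whose \emph{solutions} are the points
of~\eqref{Eq:int}.
An instance is \emph{real} if each flag is real, and \emph{transverse}
if~\eqref{Eq:int} is a transverse intersection.
Let $r(\bX)$ be the largest number of real solutions to a transverse real instance.
A small real perturbation of such an instance does not change its number of real solutions.
In studying these numbers we may therefore confine the flags to any dense Zariski open set.
Here is the main result.

\begin{theorem}\label{Th:main}
 Let $t\geq 1$ and $m\geq 12t$.
 There is a Schubert problem $\bX$ on $\Fl(V)$ with
 \[
    d(\bX)\ =\ 1024^t\qquad\mbox{and}\qquad r(\bX)\ \leq\ 768^t\,.
 \]
 In particular, $r(\bX)\leq(3/4)^t\,d(\bX)$ and $r(\bX)<d(\bX)^{0.96}$.
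\end{theorem}

These problems are built from the following ones.
Fix $p\geq 2$ and $m\geq 3p$.
Points of $\IF(3,3p;V)$ are pairs $S\subset H$ of isotropic subspaces of dimensions $3$ and
$3p$.
Let $\bX_p=(X_1,X_2,X_3,X_4)$, where $X_i\Fdot$ is defined by the inequalities
\[
 \begin{array}{lll}
  X_1\colon& \dim S\cap F_{2p+1}\geq 1\,,&\dim H\cap F_{2p+1}\geq p\,,
      \quad \dim S\cap F_{2p+1}^\perp\geq 2\,,\\[2pt]
  X_2\colon& \dim S\cap F_{m}\geq 2\,,&\dim H\cap F_{m}\geq 2p\,,\\[2pt]
  X_3\colon& \dim S\cap F_{m}\geq 1\,,&\dim H\cap F_{m}\geq p\,,\\[2pt]
  X_4\colon& \dim S\cap F_{m+1}\geq 1\,,&\dim H\cap F_{m+1}\geq p\,.
 \end{array}
\]

\begin{theorem}\label{Th:sharp}
 For $p\geq2$ and $m\geq 3p$, the list $\bX_p$ is a Schubert problem with
 \[
    d(\bX_p)\ =\ p\cdot 4^p\qquad\mbox{and}\qquad
    r(\bX_p)\ =\ \Bigl(\frac{p}{2}+1\Bigr)4^p\,.
 \]
 In every transverse real instance, the number of real solutions is congruent to
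 $d(\bX_p)$ modulo $2^p$.
\end{theorem}

\begin{remark}
 Table~\ref{Ta:one} lists the first cases.
 Theorem~\ref{Th:main} uses $p=4$, for which $\log r/\log d=0.958\dotsc$.
 The freedom to take $m>3p$ is what allows these problems to be composed.
 \begin{table}[htb]
  \caption{Complex solutions and the maximum number of real solutions.}\label{Ta:one}
  \begin{tabular}{|r||r|r|r|r|r|r|}\hline
   $p$ & 2&3&4&5&6&7\\\hline\hline
   $d(\bX_p)$&32&192&1024&5120&24576&114688\\\hline
   $r(\bX_p)$&32&160&768&3584&16384&73728\\\hline
   Percentage&100&83.3&75&70&66.7&64.3\\\hline
  \end{tabular}
 \end{table}
\end{remark}

\section{Proofs of Theorems~\ref{Th:main} and~\ref{Th:sharp}}\label{S:two}

We recall how to count linear spaces on two real quadrics, and use this to express the number
of real solutions to $\bX_p$ through a rational function.
A lemma about rational functions then gives Theorem~\ref{Th:sharp}, and composing Schubert
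problems gives Theorem~\ref{Th:main}.
Throughout, $n:=2p{+}1$ and $k:=p{-}1$.
We identify a bilinear form on a vector space with a linear map to its dual.

\subsection{Pencils of quadrics}\label{SS:pencil}

The complex count in the next statement is classical~\cite{Reid,Wa}.
The criterion for a real subspace to exist is known as well~\cite{Kr},
\cite[\S5]{HKT}.
We derive the real count from the complex one.

\begin{proposition}\label{P:Fano}
 Let $\alpha,\beta$ be symmetric forms on $\C^{2k+1}$, $k\geq1$, with $\alpha$ nondegenerate,
 such that $\alpha^{-1}\beta$ has distinct eigenvalues.
 Exactly $4^k$ subspaces of dimension $k$ are isotropic for both forms.

 Suppose that the forms are real and that there are $2j{+}1$ real eigenvalues.
 Attach to each the sign of $\alpha(e,e)$, for $e$ a real eigenvector.
 If these signs alternate along $\R$, then $2^{k+j}$ of the subspaces are real.
 Otherwise none is real.
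\end{proposition}

\begin{proof}
 Let $f=\prod_i(x-x_i)$ be the characteristic polynomial of $\alpha^{-1}\beta$.
 There are $2^{2k+1}$ eigenbases $(e_i)$ with $\alpha(e_i,e_i)=1/f'(x_i)$.
 Each gives a subspace
 \[
   U\ =\ \Bigl\{\sum_i h(x_i)e_i\ \Big|\ h\in\C[x],\ \deg h<k\Bigr\}\,,
 \]
 which is isotropic for both forms because $\sum_i h(x_i)/f'(x_i)=0$ when $\deg h<2k$.
 A diagonal operator preserving $U$ has entries $h(x_i)$ with $\deg h<k$.
 Then $x^{k-1}h$ agrees at all $x_i$ with a polynomial of degree less than $k$, so $h$ is
 constant.
 Thus two bases give the same $U$ only if they agree up to a common sign, and we have
 found all $4^k$ subspaces.

 For real forms, conjugation permutes these bases.
 Define $i^*$ by $x_{i^*}=\overline{x_i}$.
 Then $U$ is real if and only if there is $\eta=\pm1$ with $\overline{e_i}=\eta e_{i^*}$ for
 all $i$.
 For real $x_i$ this says that the sign attached to $x_i$ is that of $\eta f'(x_i)$.
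 Such an $\eta$ exists exactly when the signs alternate, and it is unique.
 In that case we may choose freely the sign of $e_i$ for each real $x_i$ and for one member of
 each of the $k{-}j$ conjugate pairs.
 This gives $2^{k+j+1}$ bases and $2^{k+j}$ subspaces.
\end{proof}

Now let $\alpha,\beta$ be symmetric forms and $\ell$ a linear form on a space $W$ of dimension
$n$, with $\alpha$ nondegenerate.
For $y\in\C$, put $\beta_y:=\beta+y\,\ell\otimes\ell$.
In a basis of $W$,
\[
   \det(x\alpha-\beta_y)\ =\ P(x)-yR(x)\,,
\]
where $P:=\det(x\alpha-\beta)$ and $R:=\ell^T\adj(x\alpha-\beta)\,\ell$.
We associate to $(\alpha,\beta,\ell)$ the rational function $g:=P/R$.

Every quotient $P/R$ of coprime polynomials of degrees $n$ and $n{-}1$ arises in this way, from
a real triple if $P$ and $R$ are real.
Indeed, take $W=\C[x]/(P)$, let $\ell(f)$ be the sum of the residues of $fR/P$ at the roots of
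$P$, and set $\alpha(f_1,f_2)=\ell(f_1f_2)$ and $\beta(f_1,f_2)=\ell(xf_1f_2)$.
Then $\ell^T(z\alpha-\beta)^{-1}\ell=\ell((z-x)^{-1})=R(z)/P(z)$.

Call such a quotient $g$ \emph{generic} if its poles are simple and it has $2n{-}2=4p$
distinct critical values.
A general triple gives a generic $g$, which we now assume.
Where $R(x)\neq0$, set $u(x):=\adj(x\alpha-\beta)\ell/R(x)$.
Then
\[
   \ell(u(x))\ =\ 1\qquad\mbox{and}\qquad (x\alpha-\beta)u(x)\ =\ g(x)\,\ell\,.
\]
Differentiating the second equation and pairing with $u(x)$ gives
\begin{equation}\label{Eq:sign}
   \alpha(u(x),u(x))\ =\ g'(x)\,.
\end{equation}
The eigenvalues of $\alpha^{-1}\beta_y$ are the solutions $x$ of $g(x)=y$, and $u(x)$ is an
eigenvector for $x$.
It spans the eigenspace, since an eigenvector in $\ker\ell$ would be one for every $y$, giving
a common root of $P$ and $R$.

A \emph{critical pair} $(c,U)$ consists of a critical point $c$ of $g$ and a $p$-dimensional
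subspace $U\subset W$ that contains $u(c)$ and is isotropic for $\alpha$ and $\beta_{g(c)}$.

Suppose that $g$ is real and $c$ is a real critical point.
The equation $g(x)=g(c)$ has an odd number $2j{+}1$ of real solutions other than $c$.
Put $\nu(c):=2^j$ if the signs of $g'$ at these solutions alternate along $\R$, and
$\nu(c):=0$ otherwise.
Let $\nu(g)$ be the sum of $\nu(c)$ over all real critical points.

\begin{lemma}\label{L:pairs}
 There are $p\cdot4^p$ critical pairs.
 For a real triple, $2^k\nu(g)$ of them are real.
 For each critical pair $(c,U)$, the subspace $\alpha U+\beta_{g(c)}U$ of $W^*$ has dimension
 at least $p{+}1$.
\end{lemma}

\begin{proof}
 Let $c$ be one of the $4p$ critical points and $y=g(c)$.
 The generalized eigenspaces of $\alpha^{-1}\beta_y$ are mutually orthogonal for both forms
 and nondegenerate for $\alpha$.
 The one for $c$ is a plane, and the others are lines spanning a space $W'$ of dimension
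 $2k{+}1$.
 By~\eqref{Eq:sign}, $u(c)$ is isotropic, so its $\alpha$-orthogonal complement is
 $\C u(c)\oplus W'$.
 As $\beta_yu(c)=c\,\alpha u(c)$, the possible $U$ are the spaces $\C u(c)\oplus U'$ with
 $U'\subset W'$ of dimension $k$ and isotropic for both forms.
 Both counts now follow from Proposition~\ref{P:Fano} and~\eqref{Eq:sign}.

 If the last assertion failed, then $U$ would be stable under $\alpha^{-1}\beta_y$, and so it
 would be the sum of its intersections with the generalized eigenspaces.
 Being isotropic, it would have dimension at most one, whereas $p\geq 2$.
\end{proof}

\subsection{The solutions to $\bX_p$}

We first check that each closed set $X_i\Fdot$ is irreducible, and so is a Schubert variety.
Every point of $X_3\Fdot$ is obtained by choosing a line $J$ inside a $p$-plane
$U\subset F_m$, then an isotropic $H\supset U$, and then $S$ between $J$ and $H$.
These choices form a tower of bundles with irreducible fibers.
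The same argument applies to $X_2\Fdot$, starting from a $2$-plane inside a $2p$-plane.
It applies to $X_4\Fdot$ after first choosing a Lagrangian between $F_{m-1}$ and $F_{m+1}$,
since one of these contains $H\cap F_{m+1}$.

For $X_1\Fdot$, put $W=F_{2p+1}$.
Choose a line $J$ inside a $p$-plane $U\subset W$, and a $(p{+}1)$-plane $U^+$ between $U$ and
$W^\perp$, which is necessarily isotropic.
Then choose a $2$-plane $T$ between $J$ and $U^+$, an isotropic $H\supset U^+$, and $S$
between $T$ and $H$.
This tower maps onto $X_1\Fdot$, because $\dim H\cap W\geq p$ forces
$\dim H\cap W^\perp\geq 3p-(p{+}1)\geq p{+}1$.

An instance of $\bX_p$ depends only on the four subspaces
\[
   W:=F^1_{n}\,,\qquad L:=F^2_m\,,\qquad A:=F^3_m\,,\qquad B:=F^4_{m+1}\,.
\]
We consider only instances in which $W$, $A$, and $B^\perp$ each meet $L$ trivially.
An isotropic subspace meeting $L$ trivially extends to a Lagrangian complement of $L$.
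Applying this to $W$ and to $B^\perp$, we may write $V=E\oplus E^*$ with its standard form,
where $W\subset E$, $L=E^*$, and
\[
   A\ =\ \{(e,\alpha e)\mid e\in E\}\,,\qquad
   B\ =\ \{(e,\beta e+s\ell)\mid e\in E,\ s\in\C\}\,.
\]
Here $\alpha,\beta$ are symmetric forms on $E$ and $0\neq\ell\in E^*$.
For a real instance all of this may be done over $\R$.
Conversely, every such triple gives an instance, and a general triple gives a general instance
up to the action of $\Sp(V)$.
The function $g$ and the critical pairs of the triple are those of its restriction to $W$.

\begin{lemma}\label{L:solutions}
 For a general triple $(\alpha,\beta,\ell)$, the solutions to $\bX_p$ are in bijection with
 the critical pairs.
 If the triple is real, this bijection commutes with conjugation.
\end{lemma}

\begin{proof}
 Let $S\subset H$ be a solution.
 As $W\cap L=0$, conditions $X_1$ and $X_2$ give
 \[
    S\ =\ \C u\oplus T\,,\qquad H\ =\ U\oplus D\,,
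 \]
 where $0\neq u\in U\subset W$ and $T\subset D\subset E^*$, with $U,T,D$ of dimensions
 $p,2,2p$.
 Since $H$ is isotropic, $D$ annihilates $U$.
 Condition $X_3$ says that $\alpha U\subset D$ and $\alpha u\in T$.

 Assume for now that $\ell(u)\neq0$.
 Then $\ell\notin D$, so $H\cap B$ projects injectively, and hence bijectively, to $U$.
 Thus $H\cap B=\{(v,\beta v+\lambda(v)\ell)\mid v\in U\}$ for some $\lambda\in U^*$.
 Since $D$ annihilates $U$, we have $\beta(v,v')+\lambda(v)\ell(v')=0$ for $v,v'\in U$.
 By symmetry, $\lambda=y\ell|_U$ for a unique $y\in\C$.
 Condition $X_4$ now says that $\beta_yU\subset D$ and $\beta_yu\in T$.
 In particular, $U$ is isotropic for $\alpha$ and $\beta_y$.

 The remaining condition $\dim S\cap W^\perp\geq2$ says that the image of $T$ in $W^*$ has
 dimension at most one.
 As $\alpha$ is nondegenerate on $W$, there is a unique $c$ such that
 $\beta_yu-c\,\alpha u$ vanishes on $W$.
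 Hence $y=g(c)$ and $u$ is a multiple of $u(c)$, and $g'(c)=0$ by~\eqref{Eq:sign}.
 So $(c,U)$ is a critical pair.

 Conversely, let $(c,U)$ be a critical pair and $y=g(c)$.
 We claim that
 \[
    \mu\ \colon\ U\oplus U\ \longrightarrow\ E^*\,,\qquad
    (v,v')\ \longmapsto\ \alpha v+\beta_yv'
 \]
 is injective.
 Write $E=W\oplus C$, and let $N$ be the kernel of the $W^*$-component of $\mu$.
 By Lemma~\ref{L:pairs}, $\dim N\leq p{-}1\leq\dim C$.
 Also, $(v,v')\mapsto v'$ is injective on $N$.
 The block $W\to C^*$ of $\beta$ may be varied freely without changing the finite set of
 critical pairs or the spaces $N$.
 For a general choice of this block, the $C^*$-component of $\mu$ is injective on $N$ for each
 pair, which proves the claim.

 We must therefore take $D=\alpha U+\beta_yU$ and $T=\C\alpha u(c)+\C\beta_yu(c)$, and these
 do give a solution.
 Thus the solutions with $\ell(u)\neq0$ correspond bijectively to critical pairs, compatibly
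 with conjugation.

 It remains to see that there are no others.
 Let $\calY$ be the variety of pairs consisting of an instance and one of its solutions.
 It is irreducible, being open in a homogeneous bundle over $\IF(3,3p;V)$ whose fiber is a
 product of four irreducible subvarieties of $\Fl(V)$.
 The condition $\ell(u)\neq0$ says that $S$ is not orthogonal to the line $L\cap B$, so it
 defines an open subset $\calY^\circ\subset\calY$.
 We have shown that $\calY^\circ\to\Fl(V)^4$ is dominant and generically finite.
 Hence $\calY\smallsetminus\calY^\circ$ has smaller dimension than $\Fl(V)^4$, and it misses
 the general fiber.
\end{proof}

\subsection{Composing Schubert problems}

We use the fibration of one flag manifold over another, as in Richmond's multiplicative
formula for structure constants~\cite{Ri}.

\begin{lemma}\label{L:compose}
 Let $\bX$ be a Schubert problem on $\IF(a_\bullet;V)$, and let $a$ be the last term of
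 $a_\bullet$.
 Let $\bX'$ be a Schubert problem on $\IF(b_\bullet;V')$ with the same number $s$ of
 conditions, where $\dim V'=\dim V-2a$.
 Then there is a Schubert problem $\bX''$ with $s$ conditions on
 $\IF(a_\bullet,a{+}b_\bullet;V)$ such that
 \[
    d(\bX'')\ =\ d(\bX)\,d(\bX')\qquad\mbox{and}\qquad r(\bX'')\ \leq\ r(\bX)\,r(\bX')\,.
 \]
\end{lemma}

\begin{proof}
 A point of $\IF(a_\bullet,a{+}b_\bullet;V)$ is a chain $\Hdot\in\IF(a_\bullet;V)$, with
 largest member $H$, together with a chain $\Hdot'\in\IF(b_\bullet;H^\perp/H)$.
 An isotropic flag $\Fdot$ induces an isotropic flag $\Fdot(H)$ in $H^\perp/H$, whose members
 are the images of the spaces $F_i\cap H^\perp$.
 Set
 \[
    Z_i\Fdot\ :=\ \{(\Hdot,\Hdot')\mid
       \Hdot\in X_i^\circ\Fdot\ \mbox{ and }\ \Hdot'\in X'_i\Fdot(H)\}\,.
 \]
 This set is swept out from one irreducible fiber by the connected stabilizer of $\Fdot$.
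 Its closure is therefore a Schubert variety $X''_i\Fdot$, whose dense orbit lies in
 $Z_i\Fdot$.

 Fix $\Hdot$.
 The flags $\Fdot$ with $\Hdot\in X_i^\circ\Fdot$ form one orbit of the stabilizer of $\Hdot$.
 This group is connected and surjects onto $\Sp(H^\perp/H)$, so $\Fdot\mapsto\Fdot(H)$ maps
 that orbit onto $\Fl(H^\perp/H)$.
 Now consider the variety of all $(\Fdot^1,\dotsc,\Fdot^s,\Hdot)$ with
 $\Hdot\in X_i^\circ\Fdot^i$ for each $i$.
 It is irreducible of the same dimension as $\Fl(V)^s$, and on a dense open subset the
 flags $\Fdot^i(H)$ form a transverse instance of $\bX'$.
 So for a general instance of $\bX$, every solution induces a transverse instance of $\bX'$.

 For general flags, the sets $Z_i\Fdot^i$ thus meet in $d(\bX)d(\bX')$ points, and by
 Kleiman's theorem their closures meet in no others.
 When the flags are real, a real solution consists of one of at most $r(\bX)$ real solutions
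 to $\bX$, together with one of at most $r(\bX')$ real solutions to the real instance of
 $\bX'$ that it induces.
\end{proof}

\subsection{Proofs of the theorems}

The remaining ingredient is a statement about rational functions, which we prove after
deducing the theorems.

\begin{lemma}\label{L:key}
 For every generic real $g$ of degree $2p{+}1\geq5$, the number $\nu(g)$ is even and at most
 $(2p{+}4)2^k$.
 Equality holds on a nonempty open set of such $g$.
\end{lemma}

\begin{proof}[Proof of Theorem~$\ref{Th:sharp}$]
 By Lemmas~\ref{L:pairs} and~\ref{L:solutions}, $\bX_p$ is a Schubert problem with
 $p\cdot4^p$ solutions.
 After a small perturbation, a transverse real instance comes from a general real triple and
 has $2^k\nu(g)$ real solutions.
 By Lemma~\ref{L:key}, this number is divisible by $2^{k+1}=2^p$ and is at most
 $(2p{+}4)4^k=(\frac{p}{2}+1)4^p$.
 To attain the bound, take $g$ in the open set of Lemma~\ref{L:key}, realize it by a real
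 triple on $W$ as in Subsection~\ref{SS:pencil}, extend that triple to $E$, and perturb it
 to be general.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Th:main}$]
 The problem $\bX_4$ is defined on $\IF(3,12;V)$ whenever $m\geq12$, with $d=1024$ and
 $r=768$.
 By Lemma~\ref{L:compose} and induction on $t$, there is a problem with four conditions on
 $\IF(3,12,15,24,\dotsc,12t{-}3,12t;V)$ having $d=1024^t$ and $r\leq768^t$.

 Pull its conditions back to $\Fl(V)$.
 Add as a fifth condition the Schubert variety whose dense orbit projects isomorphically onto
 the dense orbit in the partial flag manifold.
 For general flags each solution has a unique lift, which is real exactly when the solution
 is real.
\end{proof}

\begin{proof}[Proof of Lemma~$\ref{L:key}$]
 For a regular value $y\in\R$, let $w(y)$ be the word formed by the signs of $g'$ at the real
 solutions of $g(x)=y$, read from left to right.
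 These solutions are the real roots of $P-yR$, which has degree $n$ for every $y$.
 As the critical values are distinct, each real one comes from a single real critical point
 $c$.
 When $y$ passes $g(c)$, the word gains or loses two adjacent opposite signs, and the shorter
 of the two words is the one used to define $\nu(c)$.
 Thus the sum of the signs in $w(y)$ is constant.
 If it is not $\pm1$, then $\nu(g)=0$.
 Replacing $g$ by $-g$ if necessary, we assume that it is $1$.

 Regard a word $w$ as a path from height $0$ to height $1$.
 Let $a(w)$ be its number of steps from height $1$ to height $0$, and $b(w)$ the number of its
 other downward steps.
 Its length is $1+2a+2b$, so $a+b\leq k{+}1$, and it alternates exactly when $b=0$.
 As $y$ runs through $\R$, the pair $(a,b)$ performs a walk with one move for each real
 critical point, and so with at most $4k{+}4$ moves.
 Each move joins some $(a,b)$ with $a+b\leq k$ to $(a{+}1,b)$ or to $(a,b{+}1)$, in one
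 direction or the other.
 It contributes $\nu(c)=2^a$ if $b=0$, and nothing otherwise.

 \emph{The ends of the walk.}
 For $|y|$ large there is one real solution near each real pole of $g$, and one of large
 absolute value.
 The sign of $g'$ is the same on both sides of a simple pole, including the pole at infinity,
 and the large solution changes sign with $y$.
 So the first and last words are $\epsilon v$ and $v\epsilon$ in some order, for a word $v$
 and a sign $\epsilon$.
 The step $\epsilon$ starts at height $0$ in one path and ends at height $1$ in the other, so
 it is never counted by $a$.
 Each step of $v$ lies at different heights in the two paths.
 Hence a step counted by $a$ in one path is counted by $b$ in the other.
 The ends $(a_\pm,b_\pm)$ of the walk therefore satisfy
 \begin{equation}\label{Eq:ends}
    a_-\ \leq\ b_+\,,\qquad a_+\ \leq\ b_-\,,\qquad a_-+b_-\ =\ a_++b_+\,.
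 \end{equation}

 \emph{Parity.}
 The moves with $\nu(c)$ odd are those that enter or leave $(0,0)$.
 By~\eqref{Eq:ends}, either both ends or neither are $(0,0)$, so these moves are even in
 number.

 \emph{The upper bound.}
 If the walk avoids $(k,0)$, then each move contributes at most $2^{k-1}$, and
 $\nu(g)\leq 2p\cdot2^k$.
 Suppose that it visits $(k,0)$.
 Define
 \[
    \Phi(a,b)\ :=\ \begin{cases}
       k-1-a+b&\mbox{if }b\geq1\,,\\
       k-1-a+2^{a-k}&\mbox{if }b=0\,.\end{cases}
 \]
 Then $\Phi(k,0)=0$, and $\Phi(a,b)\geq k-1-a+b$ always.
 A move within the region $b\geq1$ changes $\Phi$ by $\pm1$, while
 \[
    \Phi(a,0)-\Phi(a{+}1,0)\ =\ \Phi(a,1)-\Phi(a,0)\ =\ 1-2^{a-k}\,.
 \]
 So the move at $c$ changes $\Phi$ by exactly $1-2^{-k}\nu(c)$ in absolute value.
 Summing along the walk and using~\eqref{Eq:ends},
 \[
    \sum_c\bigl(1-2^{-k}\nu(c)\bigr)\ \geq\ \Phi(a_-,b_-)+\Phi(a_+,b_+)\ \geq\ 2k-2\,.
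 \]
 There are at most $4k{+}4$ terms, so $2^{-k}\nu(g)\leq 2k+6=2p+4$.

 \emph{Sharpness.}
 We use coefficients of widely different sizes, as in Viro's patchworking.
 Choose distinct real numbers $v_0,\dotsc,v_n$ so that each one of odd index is less than each
 one of even index.
 Among those of odd index, let $v_1$ be the least and $v_3$ the greatest.
 For small $\tau>0$, put
 \[
    h(x)\ :=\ \sum_{i=0}^n v_i\tau^{i^2}x^i\ \Big/\ \sum_{i=0}^n \tau^{i^2}x^i\,.
 \]
 Fix $j$ with $0<j<n$.
 Locally uniformly for $\xi\in\C\smallsetminus\{0\}$,
 \[
    h(\tau^{-2j}\xi)\ =\ v_j+
     \tau\bigl((v_{j-1}-v_j)\xi^{-1}+(v_{j+1}-v_j)\xi\bigr)+O(\tau^2)\,.
 \]
 The coefficients of $\xi^{-1}$ and $\xi$ have the same sign.
 So $h$ has two simple real critical points of magnitude $\tau^{-2j}$, with critical values
 $v_j+O(\tau)$.
 Let $y$ be either value.

 For $i\in\{1,\dotsc,n\}\smallsetminus\{j,j{+}1\}$, we have
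 \[
    h(\tau^{1-2i}\xi)\ \longrightarrow\ \frac{v_{i-1}+v_i\xi}{1+\xi}
    \qquad\mbox{as }\tau\to0\,,
 \]
 locally uniformly for $\xi\neq0,-1$.
 Hence $h(x)=y$ has a simple real solution
 \[
     x_i\ \sim\ \tau^{1-2i}\,\frac{v_j-v_{i-1}}{v_i-v_j}\,.
 \]
 It is positive exactly when $v_j$ lies between $v_{i-1}$ and $v_i$, and $h'(x_i)$ has the
 sign $(-1)^i$ of $v_i-v_{i-1}$.
 These $n{-}2$ points and the critical point show that $h$ has degree $n$, and they exhaust
 the fiber over $y$.
 From left to right, the negative $x_i$ occur by decreasing index, followed by the positive
 ones by increasing index.

 Suppose that $j$ is even.
 For each even $i\neq j$ with $0<i<n$, the points $x_i$ and $x_{i+1}$ are both positive if
 $v_j<v_i$ and both negative otherwise.
 The only remaining point is $x_1$.
 The signs of $h'$ are therefore
 \[
     (-+)\dotsb(-+)\ -\ (+-)\dotsb(+-)\,,
 \]
 which alternate.
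 If $j=1$ or $j=3$, then all the $x_i$ have the same sign, and the signs of $h'$ again
 alternate because the two omitted indices are consecutive.

 These $p{+}2$ values of $j$ give $2p{+}4$ critical points, and the corresponding critical
 values differ from $v_n$.
 The function $1/(v_n-h)$ is a quotient of coprime polynomials of degrees $n$ and $n{-}1$.
 It has the same fibers as $h$, and its derivative has the same sign.
 So it has $2p{+}4$ simple real critical points whose fibers each contain $2k{+}1$ further
 simple real points with alternating signs.
 This persists under small real perturbations, so every nearby generic $g$ has
 $\nu(g)=(2p{+}4)2^k$.
\end{proof}

\begin{remark}
 The obstruction~\eqref{Eq:ends} comes from the pencil of Lagrangians between $F^4_{m-1}$ and
 $F^4_{m+1}$.
 This perturbs a quadratic form by a term of rank one, and so carries exactly one eigenvalue
 through infinity.
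 We have not found a substitute for it in the flag manifolds of the general linear or
 orthogonal groups, and our results do not decide whether all solutions to their Schubert
 problems can be real.
 Nor do they decide this for symplectic Grassmannians, since $\bX_p$ involves both $S$ and
 $H$.
 We do not know the infimum of $\log r(\bX)/\log d(\bX)$ over Schubert problems with
 $d(\bX)>1$.
\end{remark}

\end{document}
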